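# A short proof of Green's indecomposability theorem for all profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacQuarrie extended Green's indecomposability theorem from finite groups to virtually pro-$p$ groups. We give a short, elementary proof that works for every profinite group and does not assume the theorem for finite groups. An appendix treats the other main results of MacQuarrie's paper, also for every profinite group.

## 1. Introduction

Throughout, $k$ is a finite field of characteristic $p$ and $G$ is a profinite group. For a closed subgroup $H$, an *$H$-module* is a profinite left $k[[H]]$-module. All homomorphisms are continuous, and indecomposable modules are non-zero. We write
$$V{\uparrow^G}=k[[G]]\,\widehat\otimes_{k[[H]]}V .$$
A finitely generated $H$-module $V$ is *absolutely indecomposable* if $l\otimes_kV$ is an indecomposable $l[[H]]$-module for every finite extension $l/k$.

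**Theorem A.** *Let $H$ be a closed subgroup of a profinite group $G$. Suppose that $H$ contains a closed normal subgroup $L$ of $G$ with $G/L$ pro-$p$. If $V$ is a finitely generated absolutely indecomposable $H$-module, then $V{\uparrow^G}$ is absolutely indecomposable.*

Taking $L=H$ covers normal subgroups with pro-$p$ quotient. Iterating that case covers subnormal subgroups of possibly infinite $p$-power index. Taking $L=1$ covers all closed subgroups of pro-$p$ groups.

### Previous results

For finite groups the theorem is due to Green [G1, G2]. MacQuarrie proved the three cases just listed for $G$ virtually pro-$p$ [M, Theorem 6.7, Corollaries 6.8 and 6.9]. This is the culminating result of [M], and I know of no other proof of it. In September 2026, Eisele and MacQuarrie cited it as a basic result proved only for virtually pro-$p$ groups [EM, Remark 3.4].

The proof in [M] has five ingredients:

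1. Finitely generated indecomposable modules have indecomposable coinvariants under all small open normal subgroups (Proposition 2.9). This uses inverse limits of decompositions and of projections, and it needs an open pro-$p$ subgroup.
2. Their endomorphism rings are local, by the theory of pure-injective modules (Proposition 4.4).
3. The radicals and residue fields of these rings are compatible with inverse limits (Lemmas 6.1–6.3).
4. Absolute indecomposability is detected by the residue field (Theorem 6.6). This uses the corresponding theory for finite groups.
5. Green's theorem holds for finite groups.

### What is new

The proof below uses none of these five results, and it removes the virtually pro-$p$ hypothesis. It needs no radicals, no lifting of idempotents and no Krull–Schmidt theorem. Beyond the formal properties of induction, it uses only linear algebra, compactness, and two facts about finite $p$-groups: their subgroups are subnormal, and they have a fixed point on any set of size prime to $p$.

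The simplification comes from not asking any finite quotient module to be indecomposable. We ask only that endomorphisms act on one fixed finite quotient as *a scalar plus a nilpotent*. This property passes to $p$-th roots and to linear spans of multiplicative monoids, and those two operations suffice to build the endomorphisms of an induced module. The complete proof is in Sections 2 and 3.

Several tools are classical. Coinvariants are used as in [M]. Splitting an endomorphism of an induced module into homogeneous components is standard in proofs of Green's theorem; see [F]. Lemma 1 is the finite-field case of Kaplansky's common generalization of theorems of Kolchin and Levitzki [K, RY]. Lemma 2(a) is a form of Fitting's lemma. Both are proved here.

## 2. Two lemmas

Call an operator $a$ on a finite-dimensional $k$-space **primary** if $a-\lambda$ is nilpotent for some $\lambda\in k$. If $q$ is a power of $p$, then $(a-\lambda)^q=a^q-\lambda^q$, and every element of $k$ is a $q$-th power. So $a$ is primary if and only if $a^q$ is scalar for some power $q$ of $p$. In particular,
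$$a^p\text{ primary}\ \Longrightarrow\ a\text{ primary}. \tag{1}$$

**Lemma 1.** *Let $S$ be a multiplicative monoid of primary operators on a finite-dimensional $k$-space $T$. Then every linear combination of elements of $S$ is primary.*

*Proof.* It suffices to make $S$ upper triangular, since each element of $S$ then has constant diagonal. By induction on the dimension, it suffices to find an $S$-invariant line when $T\ne0$.

Every singular element of $S$ is nilpotent. So if $s,t\in S$ and $s$ is nilpotent, then $st$ and $ts$ are nilpotent. Hence the space $T_0$ of vectors killed by all nilpotent elements of $S$ is $S$-invariant.

Choose $v\ne0$ so that the finite set $Sv$ is as small as possible. If $s\in S$ is nilpotent and $sv\neq0$, then $Ssv=Sv$ by minimality. Thus $tsv=v$ for some $t\in S$, which is impossible because $ts$ is nilpotent. So $v\in T_0$, and $T_0\neq0$.

The invertible elements of $S$ form a finite group. Each has a scalar $q$-th power for some power $q$ of $p$, so this group acts on the lines of $T_0$ through a $p$-group. The number of lines is $1+|k|+\dots+|k|^{\dim T_0-1}\equiv1\pmod p$. Hence some line is fixed, and it is $S$-invariant. ∎

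From now on, $M$ and $N$ denote open normal subgroups of $G$. For a closed subgroup $K$ and a finitely generated $K$-module $X$, put
$$X_N=k[KN/N]\,\widehat\otimes_{k[[K]]}X .$$
This is the largest quotient of $X$ on which $K\cap N$ acts trivially, and it is finite. Endomorphisms of $X$ act on $X_N$, and so do endomorphisms of $X_M$ for $M\le N$. Every finite continuous quotient of $X$ is a quotient of some $X_N$. Therefore
$$X=\varprojlim X_N,\qquad \operatorname{End}_K(X)=\varprojlim\operatorname{End}_K(X_N). \tag{2}$$
Associativity of the tensor product gives
$$(X{\uparrow^G})_N=k[G/N]\otimes_{k[KN/N]}X_N=\bigoplus_{g\in G/KN}gX_N. \tag{3}$$

**Lemma 2.** *Let $X\neq0$ be a finitely generated $K$-module.*

(a) *If $X$ is indecomposable, each endomorphism of $X$ is either invertible or nilpotent on every $X_N$.*

(b) *$X$ is absolutely indecomposable if and only if each endomorphism of $X$ is primary on every $X_N$.*

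(c) *Given $N$, for all sufficiently small $M\le N$ the rings $\operatorname{End}_K(X_M)$ and $\operatorname{End}_K(X)$ have the same image in $\operatorname{End}_K(X_N)$.*

*Proof.* (a) Let $a$ be an endomorphism. In each finite ring $\operatorname{End}_K(X_N)$, the sequence $a^{n!}$ is eventually constant and idempotent. By (2), it converges to an idempotent of $\operatorname{End}_K(X)$, which is $0$ or $1$. In the first case $a$ is nilpotent on every $X_N$. In the second it is invertible on every $X_N$, hence on $X$.

(b) Suppose $X$ is absolutely indecomposable. Let $\lambda$ be an eigenvalue of an endomorphism $a$ on $X_N\ne0$, and put $l=k(\lambda)$. Then $a-\lambda$ is singular on $l\otimes X_N=(l\otimes X)_N$, so it is nilpotent there by (a), applied over $l$. Thus $a^q$ is scalar on $X_N$ for a large power $q$ of $p$, and $a$ is primary on $X_N$.

Conversely, suppose the condition holds, and let $l/k$ be finite. Every endomorphism of $l\otimes X$ is an $l$-linear combination of endomorphisms of $X$. By Lemma 1 over $l$, it is primary on each $l\otimes X_N$. An idempotent endomorphism is therefore $0$ or $1$ on each $l\otimes X_N$, and so it is $0$ or $1$ by (2).

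(c) In an inverse system of finite sets, the image of the limit in a given term is, by compactness, the intersection of the images of the later terms. These images form a downward directed family of subsets of a finite set, so they stabilize. Apply this to (2). ∎

## 3. Proof of Theorem A

The module $W=V{\uparrow^G}$ is finitely generated, and it is non-zero by (3). Fix $N$. By Lemma 2(b) and (c), we can choose $M\le N$ such that

$$\text{every $H$-endomorphism of $V_M$ is primary on $V_N$.} \tag{4}$$

We will show that every $G$-endomorphism of $W_M$ is primary on $W_N$. Endomorphisms of $W$ act on $W_N$ through $W_M$, and $N$ is arbitrary, so the theorem then follows from Lemma 2(b).

Since $G/LM$ is a finite $p$-group, there is a chain
$$HM=K_0\lhd K_1\lhd\dots\lhd K_r=G,\qquad |K_{i+1}:K_i|=p .$$
Regard $V_M$ as a subspace of $W_M$ by (3), and put
$$Y_i=\sum_{g\in K_i}gV_M,\qquad A_i=\{a\in\operatorname{End}_G(W_M): aY_i\subseteq Y_i\}.$$
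Then $A_r=\operatorname{End}_G(W_M)$. We prove by induction on $i$ that every element of $A_i$ is primary on $W_N$.

An element of $A_0$ restricts to an $H$-endomorphism of $V_M$, so it is primary on $V_N\subseteq W_N$ by (4). It commutes with $G$, and $V_N$ generates $W_N$, so it is primary on $W_N$.

Assume the claim for some $i<r$. Write $Y=Y_i$ and let
$$S=\{a\in\operatorname{End}_G(W_M): aY\subseteq gY\text{ for some }g\in K_{i+1}\}.$$
If $aY\subseteq gY$ and $bY\subseteq hY$, then $abY\subseteq hgY$. So $S$ is a monoid. Moreover, $a\in S$ implies $a^pY\subseteq g^pY=Y$, that is, $a^p\in A_i$. By the induction hypothesis and (1), every element of $S$ is primary on $W_N$.

Now let $a\in A_{i+1}$. Since $K_i\lhd K_{i+1}$, the decomposition
$$Y_{i+1}=\bigoplus_{g\in K_{i+1}/K_i}gY$$
is one of $K_i$-modules. Thus $a|_Y$ is a sum of $K_i$-homomorphisms $Y\to gY$. By (3), $W_M$ is induced from the $K_i$-module $Y$, so every $K_i$-homomorphism $Y\to W_M$ extends uniquely to a $G$-endomorphism of $W_M$. Hence $a$ is a sum of elements of $S$, and by Lemma 1 it is primary on $W_N$. ∎

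## Appendix. The other main theorems of [M]

Nothing here is needed for Theorem A. Theorems B and E are proved in [M] for virtually pro-$p$ groups, and we prove them for every profinite group. Theorems C and D are known in the stated generality (see also [FM]), and their proofs condense those of [M].

Write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. If $U$ is finitely generated and indecomposable, Lemma 2(a) shows that $1-a$ is invertible for every non-invertible endomorphism $a$. So **the endomorphism ring of $U$ is local**, which is [M, Proposition 4.4].

### Induction of indecomposable modules

**Theorem B** (cf. [M, Theorem 6.10]). *Let $G$ and $H$ be as in Theorem A, or let $H$ be closed and subnormal of $p$-power index. If $V$ is a finitely generated indecomposable $H$-module, then all indecomposable summands of $W=V{\uparrow^G}$ are isomorphic.*

*Proof.* We use the Krull–Schmidt–Azumaya theorem: a summand of a finite direct sum of modules with local endomorphism rings is isomorphic to the sum of some of them.

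For $l/k$ finite, $l\otimes V\cong V^{[l:k]}$ over $k$. So each non-zero summand of $l\otimes V$ is, over $k$, a sum of copies of $V$. Fix $N$ with $V_N\ne0$. Applying $(-)_N$ shows that a decomposition of $l\otimes V$ over $l$ has at most $\dim_kV_N$ non-zero terms.

Choose $l$ and such a decomposition $l\otimes V=V_1\oplus\dots\oplus V_n$ with $n$ maximal. Each $V_i$ is then absolutely indecomposable, so each $V_i{\uparrow^G}$ is indecomposable by Theorem A. If $X$ is an indecomposable summand of $W$, it follows that $V_i{\uparrow^G}\mid l\otimes X$ for some $i$. Restricting scalars gives $W\mid X^{[l:k]}$. So every indecomposable summand of $W$ is isomorphic to $X$. ∎

### Relative projectivity

A $G$-module $U$ is *$H$-projective* if every $G$-map out of $U$ that lifts through a given $G$-epimorphism as an $H$-map also lifts as a $G$-map. For $K$ open and $a\in\operatorname{End}_K(U)$, put $\operatorname{Tr}_K^G(a)=\sum_{g\in G/K}gag^{-1}$. The image of $\operatorname{Tr}_K^G$ is an ideal of $\operatorname{End}_G(U)$. For $J$ open, splitting $G/K$ into $J$-orbits gives Mackey's formula
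$$\operatorname{Tr}_K^G(a)=\sum_{g\in J\backslash G/K}\operatorname{Tr}_{J\cap gKg^{-1}}^{J}(gag^{-1}). \tag{5}$$

**Theorem C** ([M, Theorem 3.7]). *For a finitely generated $G$-module $U$ and any closed subgroup $H$, the following are equivalent.*

1. *$U$ is $H$-projective.*
2. *Every $G$-epimorphism onto $U$ that splits over $H$ splits over $G$.*
3. *$U\mid U{\downarrow_H}{\uparrow^G}$.*
4. *$U$ is $HN$-projective for every $N$.*
5. *$U_N$ is $HN$-projective for every $N$.*
6. *$U$ is a summand of a module induced from $H$.*
7. *$\mathrm{id}_U$ is in the image of $\operatorname{Tr}_{HN}^G$ for every $N$.*

*Proof.* The multiplication map $\varepsilon:U{\downarrow_H}{\uparrow^G}\to U$ is split over $H$ by $u\mapsto1\otimes u$. By Frobenius reciprocity, modules induced from $H$, and their summands, are $H$-projective. This gives $1\Rightarrow2\Rightarrow3\Rightarrow6\Rightarrow1$, and shows that these conditions hold exactly when $\varepsilon$ splits.

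Let $K$ be open and let $X$ be a $K$-module. The $G$-maps $U\to X{\uparrow^G}$ and $X{\uparrow^G}\to U$ are the maps
$$u\mapsto\sum_{g\in G/K}g\otimes\beta(g^{-1}u),\qquad g\otimes x\mapsto g\alpha(x),$$
for $K$-maps $\beta:U\to X$ and $\alpha:X\to U$. Their composite is $\operatorname{Tr}_K^G(\alpha\beta)$. This gives Higman's criterion:
$$U\mid X{\uparrow^G}\iff \mathrm{id}_U=\operatorname{Tr}_K^G(a)\text{ for some $a\in\operatorname{End}_K(U)$ factoring through }X. \tag{6}$$
Hence $4\Rightarrow7$. Also $7\Rightarrow5$, because $HN$-endomorphisms of $U$ act on $U_N$. The implication $1\Rightarrow4$ is immediate.

Finally assume 5, and put $I_N=k[G/N]\otimes_{k[HN/N]}U_N$. Completed tensor products commute with inverse limits [RZ, Lemma 5.5.2], so $\varprojlim I_N=U{\downarrow_H}{\uparrow^G}$. Each multiplication map $I_N\to U_N$ splits. So the $G$-maps $U\to I_N$ lifting the projection $U\to U_N$ form an inverse system of non-empty finite sets. A point of its limit splits $\varepsilon$. ∎

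### Vertices and sources

Let $U$ be a finitely generated indecomposable $G$-module. A *vertex* of $U$ is a minimal closed subgroup $Q$ such that $U$ is $Q$-projective.

**Theorem D** ([M, Corollary 4.3, Theorem 4.6]). *A vertex $Q$ exists. If $U$ is $R$-projective, then $Q$ lies in a conjugate of $R$. In particular, all vertices are conjugate.*

*Proof.* Suppose $U$ is projective relative to each member of a downward directed family of closed subgroups with intersection $D$. By compactness, each $DN$ contains a member of the family, so $U$ is $D$-projective by Theorem C. Zorn's lemma now gives a vertex $Q$.

Write $\mathrm{id}_U=\operatorname{Tr}_{QN}^G(a)=\operatorname{Tr}_{RN}^G(b)$ and $D_N(g)=QN\cap gRNg^{-1}$. By (5),
$$\mathrm{id}_U=\operatorname{Tr}_{QN}^G\big(a\operatorname{Tr}_{RN}^G(b)\big)=\sum_{g\in QN\backslash G/RN}\operatorname{Tr}_{D_N(g)}^G(agbg^{-1}).$$
Since $\operatorname{End}_G(U)$ is local, some term is a unit. So the set of $g$ for which $U$ is $D_N(g)$-projective is non-empty. These sets are unions of cosets of $N$ and shrink with $N$, so some $g$ lies in all of them. By the first paragraph, $U$ is projective relative to $\bigcap_ND_N(g)=Q\cap gRg^{-1}$. Minimality gives $Q\le gRg^{-1}$. If $R$ is a vertex, so is $gRg^{-1}$, and equality holds. ∎

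**Theorem E** (cf. [M, Theorem 5.5]). *Let $Q$ be a vertex of $U$, and let $S_1,S_2$ be finitely generated indecomposable $Q$-modules with $U\mid S_i{\uparrow^G}$. Then $S_1$ is isomorphic to the conjugate module ${}^gS_2$ for some $g\in N_G(Q)$.*

The use of a maximal ideal below is borrowed from Puig's theory of pointed groups; see [T].

*Proof.* Fix $N$ with $U_N\ne0$, and choose $M$ as in Lemma 2(c) for both $S_i$. Put $K=QM$ and $X_i=S_i{\uparrow^K}$. Then $(X_i)_M=(S_i)_M$ and $(X_i)_N=(S_i)_N$. By Lemma 2(a),
$$\text{every $K$-endomorphism of $X_i$ is nilpotent or invertible on $(X_i)_N$.} \tag{7}$$
The same holds for the conjugates of $X_i$ under $N_G(K)$.

The ring $B=\operatorname{End}_K(U)$ acts on the finite module $\overline U=(U{\downarrow_K})_N$. Let $I$ be the sum of the annihilator of $\overline U$ and the images of $\operatorname{Tr}_D^K$ for $M\le D<K$. This is an ideal of finite index in $B$.

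The map $\operatorname{Tr}_K^G$ sends the annihilator to maps that vanish on $U_N$, which are non-units. Each such $D$ contains no conjugate of $Q$, since it would then contain a conjugate of $K$. So the image of $\operatorname{Tr}_D^G$ consists of non-units, by Theorem D. By locality, $\operatorname{Tr}_K^G(I)$ consists of non-units.

By (6), $\mathrm{id}_U=\operatorname{Tr}_K^G(x_i)$ with $x_i$ factoring through $X_i$. Hence $I\ne B$, and $I$ lies in a maximal two-sided ideal $\mathfrak m$. By (5),
$$\mathrm{id}_U\equiv\sum_{g\in N_G(K)/K}gx_ig^{-1}\pmod{\mathfrak m}.$$
So some term $y_i=g_ix_ig_i^{-1}$ lies outside $\mathfrak m$. Write $y_i=\alpha_i\beta_i$ with $K$-maps $\beta_i:U\to{}^{g_i}X_i$ and $\alpha_i:{}^{g_i}X_i\to U$.

The ring $B/\mathfrak m$ is simple, so $y_1by_2\notin\mathfrak m$ for some $b\in B$. Being also finite, it is a matrix ring, so some $y_1by_2c$ is a non-zero idempotent modulo $\mathfrak m$. This element is not nilpotent on $\overline U$. Put $f=\beta_1b\alpha_2$ and $h=\beta_2c\alpha_1$. Then
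$$(y_1by_2c)^{n+1}=\alpha_1(fh)^nf\beta_2c=\alpha_1f(hf)^n\beta_2c ,$$
so neither $fh$ nor $hf$ becomes nilpotent on applying $(-)_N$. By (7), both become invertible. Thus $f$ induces an isomorphism $({}^{g_2}X_2)_N\cong({}^{g_1}X_1)_N$.

Taking the coset of $g_1^{-1}g_2$, we obtain $g\in N_G(QN)/N$ and a linear bijection $\varphi:(S_2)_N\to(S_1)_N$ with
$$\varphi(xs)=gxg^{-1}\varphi(s)\qquad(x\in QN/N).$$
As $N$ shrinks, the sets of such pairs $(g,\varphi)$ form an inverse system of non-empty finite sets. A point of its limit gives $g\in\bigcap_NN_G(QN)=N_G(Q)$ and an isomorphism ${}^gS_2\cong S_1$. ∎
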